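\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumitem}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\R}{\mathbb R}
\newcommand{\Sph}{\mathbb S^{d-1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\G}{\mathscr G}
\newcommand{\D}{\mathscr D}
\newcommand{\I}{\mathscr I}
\newcommand{\cF}{\mathcal F}
\newcommand{\cH}{\mathcal H}
\newcommand{\sa}{\mathsf a}
\newcommand{\sfb}{\mathsf b}
\newcommand{\sk}{\mathsf k}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fq}{\mathfrak q}
\newcommand{\init}{\mathrm{in}}
\newcommand{\loc}{\mathrm{loc}}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\gap}{gap}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Per}{Per}

\title[Round aggregates and their slow motion in PKS]{Resolution into balls and slow motion of aggregates in the large population limit of a Patlak-Keller-Segel system with nonlinear diffusion}
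\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the large population limit of the Patlak-Keller-Segel (PKS) system with porous medium diffusion, fully parabolic or parabolic-elliptic, beyond the time scale of the Hele-Shaw flow. In every dimension $d\ge2$, and with no energy convergence hypothesis, we prove that every solution of bounded energy is close to a finite union of disjoint balls at all times outside a set whose measure is bounded independently of the interface width $\eps$.

Such unions are equilibria of the Hele-Shaw flow. For suitably prepared data, we determine how they evolve until two balls are about to meet. The balls exchange no mass and move rigidly. If the chemical is destroyed at a rate $\phi^{q-1}$ with $2<q<2d/(d-2)$, they move on the time scale $\eps^{-(q+2)/(q-2)}$, driven by the stress of the solution of $\Delta U=U^{q-1}$ that blows up on their boundaries. If $q=2$, they stay in place for a time $e^{(\ell+o(1))/\eps}$, where $\ell$ is the smallest gap, and then the closest balls approach one another.
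\end{abstract}

\maketitle

\section{Introduction}

\subsection{Large population limits at large times}
We consider the Patlak-Keller-Segel system
\begin{equation}\tag{$P_\eps$}\label{P}
\begin{cases}
\displaystyle \alpha_0\partial_t\rho=\frac1\eps\Div\big(\nabla\rho^m-\rho\nabla\phi\big),\\[4pt]
\displaystyle \eps\beta_0\partial_t\phi-\eps\Delta\phi=\frac1\eps\big(\rho-\phi^{q-1}\big)
\end{cases}
\qquad\text{in }\left]0,+\infty\right[\times\R^d
\end{equation}
for a density of organisms $\rho$ and a concentration of chemoattractant $\phi$. The scaling describes a population of size $\eps^{-d}$ seen from far away. When $m>q/(q-1)$, the density separates into phases, $\rho\approx\rho_+\chi_{E(t)}$. Mellet \cite{Mel24} ($\beta_0=0$, $q=2$) and Rozowski \cite{Roz25} ($\beta_0>0$, $q\ge2$) identified the motion of $E(t)$ on bounded time intervals, in bounded domains and under an energy convergence hypothesis. It is the Hele-Shaw flow with surface tension and kinetic undercooling:
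\begin{equation}\tag{$P_0$}\label{HS}
\Delta p=0\ \text{ in }E(t),\qquad \alpha_0\rho_+V=-\nabla p\cdot\nu\ \text{ and }\ p=\sigma(\kappa+\beta_0V)\ \text{ on }\partial E(t).
\end{equation}
Here $\nu$, $V$ and $\kappa$ are the outer normal, the normal velocity and the mean curvature.

This limit leaves the large time behavior open. Every union of disjoint balls, of any radii, is an equilibrium of \eqref{HS}. In contrast, for $q=2$ the system \eqref{P} has only one steady state of given mass up to translation, and it is radially decreasing \cite{CHVY19,DYY22}. Kim, Mellet and Wu \cite[Section 1.3]{KMW24} therefore suggest that solutions first approach a metastable collection of clusters, which come together much later. Such behavior is seen numerically \cite{CCY19}. Three questions follow. Do general solutions form round clusters? How long do the clusters last? By which law do they then evolve?

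We answer the first question for all solutions of bounded energy (Theorem \ref{thm:balls}). The result is unconditional: the limit flow may change topology, and energy may be lost in the limit. We answer the other two for data prepared near a union of balls (Theorems \ref{thm:persist}--\ref{thm:exp}). The answers depend on the destruction kinetics, which enter \eqref{HS} only through the constants $\rho_+$ and $\sigma$. Linear destruction gives an exponentially slow motion in which only the closest balls interact. Superlinear destruction gives an algebraically slow motion under a long-range force.

\subsection{Scope}
We work in the whole space, with power law nonlinearities and constant coefficients. The theorems on slow motion require more of the data than Theorem \ref{thm:balls} provides, and they stop at an arbitrarily small distance before contact. We do not describe the merging of two aggregates, and we do not prove convergence to a single one.

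\subsection{Outline of the paper}
Section \ref{sec:results} states the results. Section \ref{sec:balls} proves the resolution into balls: small dissipation forces most chords of a level set of $\phi$ to meet it at equal angles, and we show that this property is rigid. Section \ref{sec:persist} shows that no mass leaves an aggregate, however long one waits. Section \ref{sec:motion} derives the laws of motion. Appendix \ref{app:force} studies the limiting force, and Appendix \ref{app:data} constructs admissible data.

\section{Main results}\label{sec:results}

\subsection{Assumptions and the energy}
Throughout,
\[
d\ge2,\qquad q\ge2,\qquad m>\frac q{q-1},\qquad\alpha_0>0,\qquad\beta_0\ge0 .
\]
Let $f(u)=u^m/(m-1)$ and $g(v)=|v|^q/q$. By \cite[Sections 2.1 and 3.1]{Roz25}, there is $\sa>0$ such that
\[
H(u,v):=f(u)+\sa u-uv+g(v)\qquad(u\ge0,\ v\in\R)
\]
is nonnegative and vanishes exactly at $(0,0)$ and at one point $(\rho_+,\phi_+)$, with $\rho_+>0$ and $\phi_+>\sa$. For fixed $v$, it is minimized at
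\[
u=\varrho(v):=\big(\tfrac{m-1}m(v-\sa)_+\big)^{1/(m-1)} .
\]
The minimum $W_*(v)$ is a $C^1$ double-well potential with $W_*'=g'-\varrho$. The positive zeros of $W_*'$ solve $\frac m{m-1}v^{(q-1)(m-1)}=v-\sa$, so by convexity there are at most two. Hence $W_*'>0$ on $\left]\phi_+,+\infty\right[$. The energy is
\[
\G_\eps[\rho,\phi]:=\int_{\R^d}\frac\eps2|\nabla\phi|^2+\frac1\eps H(\rho,\phi)\,dx .
\]
For $v\ge0$ set $F(v):=\int_0^{\min\{v,\phi_+\}}\sqrt{2W_*}$, and let $\sigma:=F(\phi_+)$. Young's inequality gives
\begin{equation}\label{eq:MM}
|\nabla F(\phi)|\le\frac\eps2|\nabla\phi|^2+\frac1\eps H(\rho,\phi).
\end{equation}

We have $H\ge\sa u/2$ near $(0,0)$, and $H\ge c(1+u)$ away from the two zeros. So for every $\lambda>0$ and $s$ in a compact subset of $\left]0,\phi_+\right[$, we have $|u-\rho_+\chi_{\{v>s\}}|\le\lambda\chi_{\{v>s\}}+C_\lambda H(u,v)$. For pairs of bounded mass and energy it follows that, uniformly in such $s$,
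\begin{equation}\label{eq:phase}
\|\rho-\rho_+\chi_{\{\phi>s\}}\|_{L^1}\to0\qquad\text{as }\eps\to0^+ .
\end{equation}

\subsection{Weak solutions of \eqref{P}}
A \emph{weak solution} is a pair of nonnegative continuous functions $(\rho,\phi)$ on $\left[0,+\infty\right[\times\R^d$ with the following properties.
\begin{enumerate}
\item (regularity) We have $\rho\in C(\left[0,+\infty\right[;L^1)$ and $\int\rho\,dx=1$. For each $T$, the functions $\rho,\phi$ are bounded on $[0,T]\times\R^d$, and $\nabla\rho^m$, $\Delta\phi$, $\beta_0\partial_t\phi$ are square integrable there.
\item (equations) We have $\partial_t\rho+\Div(\rho\vec v)=0$ in distributions, where $\alpha_0\eps\rho\vec v=-\nabla\rho^m+\rho\nabla\phi$. The equation for $\phi$ holds a.e., and at every time if $\beta_0=0$.
\item (energy dissipation inequality) For each $t\ge0$,
\begin{equation}\label{eq:EDI}
\G_\eps[\rho(t),\phi(t)]+\int_0^t\D_\eps\le\G_\eps[\rho^\init,\phi^\init]<+\infty,\qquad\D_\eps:=\int\alpha_0\rho|\vec v|^2+\beta_0\eps(\partial_t\phi)^2\,dx .
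\end{equation}
\end{enumerate}
Our statements apply to every such solution. We do not discuss existence; for $q=2$, see \cite{Sug06,SK06}.

\subsection{Resolution into balls}
The first theorem assumes only a bound on the initial energy, which is the well-preparedness condition (WP) of \cite{Roz25}.

\begin{theorem}[resolution into balls]\label{thm:balls}
For all $\overline\G>0$ and $\eta>0$, there exist $\eps_0>0$, $N\in\mathbb N$ and $T<+\infty$ with the following property. Let $\eps<\eps_0$, and let $(\rho,\phi)$ be a weak solution of \eqref{P} with $\G_\eps[\rho^\init,\phi^\init]\le\overline\G$. Then for every $t\in\left[0,+\infty\right[$ outside a set of measure at most $T$, there are at most $N$ disjoint open balls $B_i(t)$ such that
\[
\Big\|\rho(t)-\rho_+\sum_i\chi_{B_i(t)}\Big\|_{L^1(\R^d)}\le\eta .
\]
\end{theorem}

\subsection{Slow motion of the balls}
In this subsection we also assume
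\[
q<\frac{2d}{d-2}\qquad\text{(no restriction if $d=2$).}
\]
Fix $N\ge2$ radii $r_i$ such that the masses $M_i:=\rho_+|B_{r_i}|$ add up to $1$. For $X=(X_1,\dots,X_N)\in(\R^d)^N$, let
\[
\gap_{ij}(X):=|X_i-X_j|-r_i-r_j,\qquad\gap(X):=\min_{i\ne j}\gap_{ij}(X).
\]
Fix $X^\init$ with $\ell:=\gap(X^\init)>0$. The least energy of an isolated aggregate of mass $M$ is
\[
\I_\eps(M):=\inf\Big\{\G_\eps[\rho,\phi]:\ \rho\ge0,\ \int\rho\,dx=M\Big\}.
\]
We consider weak solutions $(\rho_\eps,\phi_\eps)$ whose data satisfy the following conditions, with constants $L>0$ and $\sfb\in\left]0,\sa\right[$ independent of $\eps$.
\begin{enumerate}[label=\bfseries(B\arabic*)]
\item\label{B1} $\rho^\init_\eps$ is a sum of $N$ densities, of masses $M_i$, supported in the balls $B(X_i^\init,r_i+o(1))$.
\item\label{B2} The functions $\rho_\eps^\init$, $\eps|\nabla f'(\rho_\eps^\init)|$ and $\eps^k|\nabla^k\phi_\eps^\init|$ for $k=0,1,2$ are bounded by $L$. Moreover, $\phi_\eps^\init\ge\sfb$ on $\{\rho_\eps^\init>0\}$.
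\item\label{B3} The excess $\mathscr E_\eps:=\G_\eps[\rho_\eps^\init,\phi_\eps^\init]-\sum_i\I_\eps(M_i)$ satisfies $\mathscr E_\eps\le o(\eps^{d-1})$.
\end{enumerate}
A superposition of $N$ energy minimizers satisfies \ref{B1}--\ref{B3} with $\mathscr E_\eps\le0$ (Lemma \ref{lem:data}). All three theorems below apply to it.

\begin{theorem}[persistence of the aggregates]\label{thm:persist}
Assume \ref{B1}--\ref{B3} and fix $\eta\in\left]0,\ell\right[$. For small $\eps$, there is $T_\eps\in\left]0,+\infty\right]$ such that for $0\le t<T_\eps$ we can write $\rho_\eps(t)=\sum_i\rho_i(t)$, with $\rho_i\ge0$ and the following properties.
\begin{enumerate}[label=(\roman*)]
\item (no exchange of mass) $\int\rho_i(t)\,dx=M_i$.
\item (centers) The barycenters $X_i^\eps(t)$ of the $\rho_i(t)$ are continuous, $X^\eps(0)\to X^\init$, and $\gap(X^\eps(t))>\eta$. If $T_\eps<+\infty$, then $\gap(X^\eps(t))\to\eta$ as $t\uparrow T_\eps$.
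\item (roundness) Uniformly in $t<T_\eps$, as $\eps\to0^+$,
\[
\supp\rho_i(t)\subset B\big(X_i^\eps(t),r_i+o(1)\big),\qquad\|\rho_i(t)-\rho_+\chi_{B(X_i^\eps(t),r_i)}\|_{L^1}=o(1).
\]
\end{enumerate}
\end{theorem}

In particular, there is no Ostwald ripening, although moving mass from a small ball to a large one would lower the energy. The laws of motion involve the friction coefficients
\[
\sk_i:=\alpha_0\rho_+|B_{r_i}|+\frac{\beta_0\sigma}d\,\cH^{d-1}(\partial B_{r_i}).
\]
The first term comes from Darcy's law and the second from kinetic undercooling.

For $q>2$, set
\[
\theta:=\frac2{q-2},\qquad\delta_\eps:=\eps^{1+2\theta}=\eps^{\frac{q+2}{q-2}} .
\]
If $\gap(X)>0$, let $K_X:=\bigcup_i\overline B(X_i,r_i)$, and let $U_X$ be the unique positive solution of
\begin{equation}\label{eq:large}
\Delta U=U^{q-1}\ \text{ in }\R^d\setminus K_X,\qquad U\to+\infty\ \text{ at }\partial K_X .
\end{equation}
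The \emph{force} on the $i$-th ball is
\[
\cF_i(X):=\int_{\partial B(X_i,R)}\Big[\Big(\frac12|\nabla U_X|^2+g(U_X)\Big)\nu-(\nabla U_X\cdot\nu)\nabla U_X\Big]d\cH^{d-1},\qquad r_i<R<r_i+\gap(X).
\]
By \eqref{eq:large} it does not depend on $R$. It is locally Lipschitz in $X$ (Proposition \ref{prop:force}).

\begin{theorem}[superlinear destruction]\label{thm:alg}
Let $q>2$ and assume \ref{B1}--\ref{B3}. If $\beta_0>0$, assume also $\mathscr E_\eps\le L\delta_\eps$. Let $X$ be the solution of
\begin{equation}\label{eq:ODE}
\sk_i\frac{dX_i}{ds}=\cF_i(X),\qquad X(0)=X^\init,
\end{equation}
on its maximal interval $\left[0,s^*\right[$. Then for every $S<s^*$,
\[
\lim_{\eps\to0^+}\ \sup_{0\le s<\min\{S,\,\delta_\eps T_\eps\}}\big|X^\eps(s/\delta_\eps)-X(s)\big|=0 .
\]
Moreover, $\inf_{s<s^*}\gap(X(s))=0$. Consequently, $\delta_\eps T_\eps$ stays between two positive constants as $\eps\to0^+$.
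\end{theorem}

\begin{theorem}[linear destruction]\label{thm:exp}
Let $q=2$ and assume \ref{B1}--\ref{B3}. If $\beta_0>0$, assume also $\mathscr E_\eps\le0$.
\begin{enumerate}[label=(\roman*)]
\item (life span) We have $\eps\log T_\eps\to\ell$. For every $\ell'<\ell$, we have $X^\eps(t)\to X^\init$ uniformly for $t\le e^{\ell'/\eps}$.
\item (law of motion) After an increasing change of time and along a subsequence, the paths $X^\eps|_{[0,T_\eps]}$ converge uniformly to a Lipschitz path $X$ such that, a.e.,
\begin{equation}\label{eq:incl}
\sk_i\frac{dX_i}{ds}=\sum_{j\ne i}\lambda_{ij}\frac{X_j-X_i}{|X_j-X_i|}.
\end{equation}
Here $\lambda_{ij}=\lambda_{ji}\ge0$, $\sum_{i<j}\lambda_{ij}=1$, and $\lambda_{ij}=0$ where $\gap_{ij}(X)>\gap(X)$.
\item (one closest pair) Suppose that only the pair $\{1,2\}$ attains $\gap(X^\init)$. Then $X_3,\dots,X_N$ are constant, while $X_1$ and $X_2$ approach each other along a straight line with $\sk_1X_1+\sk_2X_2$ constant.
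\end{enumerate}
\end{theorem}

\subsection{Relationship to prior work}
The sharp interface limits of PKS systems in \cite{Mel24,MR24,Roz25,JM26} concern bounded time intervals. So does the unconditional result of Jang and Mellet \cite{JM25} for the elliptic-parabolic system. Metastability in a one-dimensional chemotaxis model was analyzed by formal asymptotics in \cite{DS05}. We know of no earlier rigorous description of the large population limit past the time scale of \eqref{HS}.

Theorem \ref{thm:balls} is a compactness result of Alexandrov type; compare \cite{CM17,DM19,JN23}. There the mean curvature is close to a single constant, and the limit balls are equal. Here the dissipation does not compare the pressures of different components, the radii are arbitrary, and we have no curvature bound. Lemma \ref{lem:chords} is a quantitative, infinitesimal form of continuous Steiner symmetrization. That method was used by Brock \cite{Bro00} to prove local symmetry for elliptic equations, and by Carrillo, Hittmeir, Volzone and Yao \cite{CHVY19} for steady states of aggregation-diffusion equations.

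Exponentially slow motion is classical for the Allen-Cahn equation on an interval \cite{CP89,BK90} and for a single bubble of the Cahn-Hilliard equation \cite{AF98}. Degenerate wells give algebraically slow fronts in one dimension \cite{BS13}. Forces of the type $\cF_i$ are known in physics as critical Casimir forces \cite{BE95}. Like \cite{BK90,SS04}, we use the energy and no spectral theory. We also borrow the reflection across mass-bisecting hyperplanes from \cite{Lop96,Mar09}, and the calibration identity \eqref{eq:calib} from \cite{FLS20}.

\section{Resolution into balls (Proof of Theorem \ref{thm:balls})}\label{sec:balls}

\subsection{Chords of level sets}
Fix $e\in\Sph$ and let $R_e$ be the reflection across $e^\perp$. Let $u\ge0$ be continuous and integrable. A \emph{chord} of $u$ is a connected component $I=\left]a,b\right[$ of $\{u>s\}\cap(x'+\R e)$, where $x'\in e^\perp$ and $s>0$. Here $b-a$ is a positive multiple of $e$, and we write $c:=\frac12(a+b)\cdot e$. Define a measure on chords by
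\[
\int\Phi\,d\mu_u:=\int_{e^\perp}\int_0^\infty\sum_I\Phi(I)\,ds\,dx' .
\]
Almost every chord is bounded, and $\int\big(\int_Ih\big)d\mu_u=\int hu\,dx$. If $u=\phi$ is smooth, Sard's theorem gives $\partial_e\phi(a)>0>\partial_e\phi(b)$ for almost every chord. The area formula then gives
\begin{equation}\label{eq:area}
\int\big(h(a)+h(b)\big)d\mu_\phi=\int h\,|\partial_e\phi|\,dx\qquad(h\ge0).
\end{equation}

\begin{lemma}[equal angles]\label{lem:chords}
Let $\rho\ge0$ be continuous, bounded and integrable with $\nabla\rho^m\in L^1$, and let $0\le\phi\in C_c^\infty(\R^d)$. Set
\[
\mathscr R:=\Big\|\eps\Delta\phi+\frac1\eps(\rho-\phi^{q-1})\Big\|_{L^2}\|\nabla\phi\|_{L^2}+\frac1\eps\|\nabla\rho^m-\rho\nabla\phi\|_{L^1}.
\]
Then for every $e\in\Sph$,
\[
\eps\int\frac{|\nabla\phi(a)-R_e\nabla\phi(b)|^2}{\partial_e\phi(a)}\,\frac{d\mu_\phi}{1+c^2}\le2\pi\mathscr R .
\]
\end{lemma}

\begin{proof}
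Let $\zeta:=\arctan$ and $\Lambda_u[h]:=\int\zeta(c)\big(h(b)-h(a)\big)d\mu_u$. Then $\Lambda_u[h]=0$ whenever $h$ is a function of $u$. Also,
\begin{equation}\label{eq:Lambda}
|\Lambda_\rho[h]|\le\frac\pi2\int\rho|\nabla h|\,dx,\qquad|\Lambda_\phi[h]|\le\frac\pi2\|h\|_{L^2}\|\nabla\phi\|_{L^2}.
\end{equation}

\textbf{Step 1:} (Two chords attract.) Let $K_\tau$ be the heat kernel, and for two chords set
\[
A_\tau(I,I'):=-\int_I\int_{I'}\partial_eK_\tau(x-y).
\]
For fixed lines and lengths, $\int_I\int_{I'}K_\tau(x-y)$ is a convolution of symmetric decreasing functions, evaluated at $c-c'$. It is therefore symmetric decreasing in $c-c'$, and $A_\tau$ has the sign of $c-c'$. Since $\partial_eK_\tau$ is odd, we get for $u,u'\in\{\rho,\phi\}$
\begin{equation}\label{eq:pair}
\Lambda_u[K_\tau*u']+\Lambda_{u'}[K_\tau*u]=-\iint\big(\zeta(c)-\zeta(c')\big)A_\tau(I,I')\,d\mu_u\,d\mu_{u'},
\end{equation}
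with a nonnegative integrand. Letting $\tau\to0^+$ gives
\begin{equation}\label{eq:coupling}
\Lambda_\rho[\phi]+\Lambda_\phi[\rho]\le0 .
\end{equation}

\textbf{Step 2:} (The Laplacian.) Since $\Lambda_\phi[\phi]=0$, identity \eqref{eq:pair} gives
\begin{equation}\label{eq:lap}
\Lambda_\phi[-\Delta\phi]=\lim_{\tau\to0^+}\frac12\int\Big[\frac1\tau\int\big(\zeta(c)-\zeta(c')\big)A_\tau(I,I')\,d\mu_\phi(I')\Big]d\mu_\phi(I).
\end{equation}
Fix a chord $I$ with parameters $(x',s)$ such that $P:=\nabla\phi(a)$ and $Q:=R_e\nabla\phi(b)$ satisfy $P\cdot e>0$ and $Q\cdot e>0$. By the implicit function theorem, $I$ belongs to a smooth family of chords $I'=\left]a',b'\right[$ with parameters $(x',s)+\sqrt\tau(w',w_0)$. As $\tau\to0^+$, locally uniformly in $(w',w_0)$,
\[
\frac{(a'-a)\cdot e}{\sqrt\tau}\to y_1:=\frac{w_0-P\cdot w'}{P\cdot e},\qquad\frac{(b-b')\cdot e}{\sqrt\tau}\to y_2:=\frac{w_0-Q\cdot w'}{Q\cdot e}.
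\]
Since $A_\tau(I,I')=\int_{I'}\big(K_\tau(a-y)-K_\tau(b-y)\big)$, it follows that
\[
\frac{\zeta(c)-\zeta(c')}{\sqrt\tau}\to\zeta'(c)\frac{y_2-y_1}2,\qquad\tau^{\frac{d-1}2}A_\tau(I,I')\to\int_{y_1}^{y_2}K_1(ye+w')\,dy .
\]
On this family, $d\mu_\phi=\tau^{d/2}dw'dw_0$. All other chords contribute nonnegative amounts. So the lower limit of the bracket in \eqref{eq:lap} is at least
\[
\frac{\zeta'(c)}2\int_{\R^d}K_1(w)\int_{\{w_0\,:\,y\text{ lies between }y_1,y_2\}}|y_1-y_2|\,dw_0\,dw,\qquad w=ye+w'.
\]
Now $y_1-y=(w_0-P\cdot w)/(P\cdot e)$ and $y_2-y=(w_0-Q\cdot w)/(Q\cdot e)$. Thus $w_0$ runs between $P\cdot w$ and $Q\cdot w$, and the inner integral equals
\[
\frac12\Big(\frac1{P\cdot e}+\frac1{Q\cdot e}\Big)\big((P-Q)\cdot w\big)^2 .
\]
The covariance of $K_1$ is twice the identity, so Fatou's lemma yields
\begin{equation}\label{eq:deficit}
\Lambda_\phi[-\Delta\phi]\ge\frac14\int\zeta'(c)\frac{|P-Q|^2}{P\cdot e}\,d\mu_\phi .
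\end{equation}

\textbf{Step 3:} (Conclusion.) Let $h:=\eps\Delta\phi+\eps^{-1}(\rho-\phi^{q-1})$. We have $\Lambda_\phi[\phi^{q-1}]=\Lambda_\rho[f'(\rho)]=0$, and $f'(\rho)$ is absolutely continuous on almost every chord of $\rho$. By \eqref{eq:coupling} and \eqref{eq:Lambda},
\[
\eps\Lambda_\phi[-\Delta\phi]=-\Lambda_\phi[h]+\frac1\eps\Lambda_\phi[\rho]\le-\Lambda_\phi[h]+\frac1\eps\Lambda_\rho[f'(\rho)-\phi]\le\frac\pi2\mathscr R .
\]
Combining this with \eqref{eq:deficit} proves the lemma.
\end{proof}

\subsection{A compactness result}
We call a pair $\fp=(a,\nu)\in\R^d\times\Sph$ a \emph{contact element} with base point $a$. Let $E$ be a bounded open set with smooth boundary and outer normal $\nu_E$. Each component $\left]a,b\right[$ of the intersection of $E$ with an oriented line $x'+\R e$ determines a pair of contact elements $\big((a,\nu_E(a)),(b,\nu_E(b))\big)$. Summing over the components and integrating with respect to $dx'\,de$, we obtain a measure $\Gamma_E$ on such pairs. We keep the notation $e=(b-a)/|b-a|$ and $c=\frac12(a+b)\cdot e$, and we write $\nu_a,\nu_b$ for the two normals.

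\begin{proposition}[rigidity of equal angles]\label{prop:rigid}
Let $E_n$ be bounded open sets with smooth boundaries such that $|E_n|+\Per(E_n)\le C$ and $\chi_{E_n}\to\chi_E$ in $L^1_\loc(\R^d)$. If
\begin{equation}\label{eq:angles}
\int\frac{|\nu_a-R_e\nu_b|}{1+c^2}\,d\Gamma_{E_n}\to0,
\end{equation}
then $E$ is, up to a null set, a union of at most countably many disjoint open balls.
\end{proposition}

We call two contact elements with distinct base points \emph{cospherical} if $\nu_a=R_e\nu_b$. This holds exactly when some oriented sphere or hyperplane is tangent to both, with matching orientation. In particular, the relation is preserved by inversions.

\begin{lemma}\label{lem:circle}
Let $\fp_1,\fp_2$ be contact elements with base points $a_1\ne a_2$.
\begin{enumerate}[label=(\roman*)]
\item If they are tangent to an oriented sphere or hyperplane $\Sigma$, then every $\fq$ cospherical with both is tangent to $\Sigma$.
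\item Otherwise, there is a circle or line $\Sigma$ through $a_1$ and $a_2$ that contains the base point of every $\fq$ cospherical with both.
\end{enumerate}
\end{lemma}

\begin{proof}
Apply an inversion centered at $a_1$. The oriented spheres and the hyperplane tangent to $\fp_1$ become the hyperplanes with a fixed normal $n$. Let $(a_2,\nu_2)$ and $(b,\nu)$ now denote the images of $\fp_2$ and $\fq$. Then $\nu=n$, and $n$ is the reflection of $\nu_2$ across $(b-a_2)^\perp$. In case (i) we have $\nu_2=n$, so $b-a_2\perp n$. In case (ii) we have $\nu_2\ne n$, so $b-a_2$ is parallel to $\nu_2-n$. Inverting back gives the claims.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:rigid}]
\textbf{Step 1:} (The limit measure.) Let $V_n$ be the image of $\cH^{d-1}\lfloor\partial E_n$ under $a\mapsto(a,\nu_{E_n}(a))$. Both $V_n$ and $\Gamma_{E_n}$ have total mass at most $C\Per(E_n)$. For lines through two points of $\partial E_n$, we have
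\[
dx'\,de=|\nu_a\cdot e|\,|\nu_b\cdot e|\,|a-b|^{1-d}\,d\cH^{d-1}(a)\,d\cH^{d-1}(b).
\]
Hence $\Gamma_{E_n}\le|a-b|^{1-d}\,V_n\otimes V_n$. Along a subsequence, $V_n$ converges weakly-$*$ to some $V$, and $\Gamma_{E_n}$ converges weakly-$*$ on the open set $\{a\ne b\}$ to a finite measure $\Gamma$. Then $\Gamma\ll V\otimes V$, and by \eqref{eq:angles}, $\Gamma$-almost every pair is cospherical.

For every $\varphi\in C_c(\R^d\times\Sph)$ we have
\begin{equation}\label{eq:tiling}
\int_{\Sph}\int_E\varphi(x,e)\,dx\,de=\int\int_{[a,b]}\varphi(x,e)\,d\cH^1(x)\,d\Gamma .
\end{equation}
Indeed, this holds for $E_n$ and $\Gamma_{E_n}$. Chords shorter than $\lambda$ contribute at most $C\lambda$. For fixed $x$, the directions in which the chord through $x$ is longer than $1/\lambda$ have measure at most $C\lambda^d|E_n|$, so such chords contribute at most $C\lambda^d$. The remaining chords that contribute lie in a compact subset of $\{a\ne b\}$, so we can pass to the limit.

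By \eqref{eq:tiling}, the pairs whose line belongs to a given null set of lines form a $\Gamma$-null set. This applies to the lines through a given point, and to the lines contained in a given hyperplane.

\textbf{Step 2:} (Almost every chord is a chord of one of countably many spheres.) For a set $S\subset\R^d$, write $[S]$ for the set of pairs with $a,b\in S$. Two distinct spheres intersect within a hyperplane, so $\Gamma([S]\cap[S'])=0$ for them. Hence only countably many spheres $S_k=\partial B_k$ have $\Gamma([S_k])>0$. Let $\Gamma'$ be the restriction of $\Gamma$ to the complement of $\bigcup_k[S_k]$. Then $\Gamma'([S])=0$ for every sphere or hyperplane $S$. We claim that $\Gamma'=0$.

Suppose not. Let $\mathcal R$ be the set of cospherical pairs at which the density of $\Gamma'$ with respect to $V\otimes V$ is positive, and whose base points are not atoms of the spatial marginal of $V$. By Step 1, $\mathcal R$ carries $\Gamma'$, so $V\otimes V(\mathcal R)>0$. By Fubini's theorem, applied twice, the set of sextuples
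\[
(\fp_1,\fp_2,\fp_3,\fq_1,\fq_2,\fq_3)\qquad\text{with }(\fp_i,\fq_j)\in\mathcal R\text{ for all }i,j
\]
has positive $V^{\otimes6}$-measure. Denote the base points by $a_i$ and $b_j$. Almost every such sextuple has $a_1\ne a_2$ and $b_1\ne b_2$. So we can fix $\fp_1,\fp_2,\fq_1,\fq_2$, with four distinct base points, such that the pairs $(\fp_3,\fq_3)$ completing the sextuple form a set of positive $\Gamma'$-measure.

Let $\Sigma$ and $\Sigma'$ be the sets given by Lemma \ref{lem:circle} for $(\fp_1,\fp_2)$ and for $(\fq_1,\fq_2)$. Then $b_3\in\Sigma$ and $a_3\in\Sigma'$. If case (i) holds for one of the two pairs, all four contact elements are tangent to the same sphere or hyperplane, so $\Sigma=\Sigma'$. Otherwise, $\Sigma$ and $\Sigma'$ are circles or lines through $a_1,a_2,b_1,b_2$, so again $\Sigma=\Sigma'$. Thus $\Gamma'([\Sigma])>0$. Since $\Sigma$ lies in a sphere or hyperplane, this is a contradiction.

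\textbf{Step 3:} (Conclusion.) The image of $\Gamma\lfloor[S_k]$ in the space of oriented lines $l$ has a density $\vartheta_k(l)$, and $\sum_k\vartheta_k$ is integrable. By \eqref{eq:tiling} and Step 2, for almost every $l$,
\[
\chi_E=\sum_k\vartheta_k(l)\chi_{B_k}\qquad\text{a.e.\ on }l .
\]
Almost every line misses all the sets $S_j\cap S_k$ with $j\ne k$. On such a line, the right-hand side has a jump of size $\vartheta_k(l)$ at each of the two points $a,b$ of $l\cap S_k$. On almost every line, $\chi_E$ jumps, by $\pm1$, exactly at the points of the reduced boundary $\partial^*E$ \cite[Theorem 3.108]{AFP00}. Therefore
\[
\vartheta_k(l)=\chi_{\partial^*E}(a)=\chi_{\partial^*E}(b)\qquad\text{for a.e.\ }(a,b)\in S_k\times S_k .
\]
So on the lines meeting $B_k$, either $\vartheta_k=0$ a.e.\ or $\vartheta_k=1$ a.e. The first case is excluded by $\Gamma([S_k])>0$. Hence $\chi_E=\sum_k\chi_{B_k}$ a.e., and the balls are disjoint.
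\end{proof}

\subsection{Proof of Theorem \ref{thm:balls}}
By \eqref{eq:EDI}, the set $\{\D_\eps>D_0\}$ has measure at most $\overline\G/D_0$. So it suffices to find $\eps_0$, $N$ and $D_0$ such that the conclusion holds at almost every time at which $\D_\eps\le D_0$. Suppose this is impossible. Then there are time slices $(\rho_n,\phi_n)$ of solutions, with $\eps=\eps_n\to0$ and dissipation $D_n\to0$, such that the conclusion fails for $\rho_n$ with $N=n$.

By \eqref{P}, the quantity $\mathscr R$ of Lemma \ref{lem:chords} is at most $(2\beta_0\overline\G D_n)^{1/2}+(\alpha_0D_n)^{1/2}$. By cutting off and mollifying, we may assume that $0\le\phi_n\in C_c^\infty$, keeping $\mathscr R_n\to0$ and the energy bounded. To control the cutoff, note that $R^{-1}\|\phi_n\|_{L^2(B_{2R}\setminus B_R)}\to0$ as $R\to\infty$. This follows from $\phi_n\in L^q$ if $d=2$, and from $\phi_n\in L^{2d/(d-2)}$ if $d\ge3$.

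\textbf{Step 1:} (Local limits.) Let $\nu=-\nabla\phi_n/|\nabla\phi_n|$. On a chord, with $P$ and $Q$ as above, we have $(P\cdot e)|\nu(a)-R_e\nu(b)|\le2|P-Q|$. By the Cauchy-Schwarz inequality, \eqref{eq:area} and Lemma \ref{lem:chords},
\[
\int F'(s)\frac{|\nu(a)-R_e\nu(b)|}{1+c^2}\,d\mu_{\phi_n}\le\Big(\int\frac{F'(\phi_n)^2}\eps\,dx\Big)^{1/2}(8\pi\mathscr R_n)^{1/2}\to0,
\]
uniformly in $e$. By \eqref{eq:MM} and the coarea formula, $\int F'(s)\Per(\{\phi_n>s\})\,ds\le C$. So there are regular values $s_n\in[\phi_+/4,3\phi_+/4]$ such that the sets $E_n:=\{\phi_n>s_n\}$ have bounded perimeter and satisfy \eqref{eq:angles}. By \eqref{eq:phase} and Proposition \ref{prop:rigid}, a subsequence of $\rho_n$ converges in $L^1_\loc$ to $\rho_+\chi_E$, where $E$ is a countable union of disjoint balls. The same holds for any sequence of translates of $\rho_n$.

\textbf{Step 2:} (No mass is lost.) Tile $\R^d$ by unit cubes and fix $\lambda\in\left]0,1/2\right[$. By the relative isoperimetric inequality, the cubes in which $E_n$ has volume at most $\lambda$ contain a total volume at most $C\lambda^{1/d}$ of $E_n$. There are at most $C/\lambda$ other cubes. Along a subsequence, they form finitely many groups of bounded diameter whose mutual distances diverge.

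Apply Step 1 around each group. The limit balls have total volume at least $1/\rho_+-C\lambda^{1/d}$. Keep finitely many of them, with total volume at least $1/\rho_+-2C\lambda^{1/d}$, and translate them back. For large $n$ they are disjoint, and they are contained in $E_n$ up to a volume $o(1)$. If $\lambda$ is small, this contradicts the choice of $\rho_n$.\qed

\section{Persistence of the aggregates (Proof of Theorem \ref{thm:persist})}\label{sec:persist}

\subsection{Almost minimizers}
Dilating a pair by a factor $\lambda$ multiplies its mass by $\lambda^d$ and its energy by at most $\max\{1,\lambda^d\}$. Therefore
\begin{equation}\label{eq:Lip}
\I_\eps(M')\ge\I_\eps(M)\Big(1-\frac{|M'-M|}M\Big).
\end{equation}
Take a compactly supported Modica-Mortola recovery sequence $\phi$ for a ball, and let $\rho=\varrho(\phi)$. Together with \eqref{eq:Lip}, this gives
\begin{equation}\label{eq:upper}
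\limsup_{\eps\to0^+}\I_\eps(M_i)\le\sigma\cH^{d-1}(\partial B_{r_i}).
\end{equation}

We call $\rho$ \emph{separated} if $\rho=\sum_i\rho_i$, where $\rho_i\ge0$ has mass $M_i$ and barycenter $X_i$, and
\[
\gap(X)\ge\eta,\qquad\supp\rho_i\subset\overline B(X_i,r_i+\eta/10).
\]
We then write $B_i:=B(X_i,r_i)$. We let $\zeta_i$ be a fixed radial cutoff centered at $X_i$, equal to $1$ on $B(X_i,r_i+3\eta/10)$ and supported in $B(X_i,r_i+4\eta/10)$.

Let $\bar\phi\ge0$ be the minimizer of $\G_\eps[\rho,\cdot\,]$, so that $-\eps^2\Delta\bar\phi+\bar\phi^{q-1}=\rho$. If $q>2$, then $\eps^{-\theta}\bar\phi$ solves $\Delta U=U^{q-1}$ outside $\supp\rho$. By the Keller-Osserman bound \eqref{eq:KO} and interior estimates,
\begin{equation}\label{eq:tail}
\eps\big(\bar\phi^2+|\nabla\bar\phi|^2\big)\le C\delta_\eps\qquad\text{where }\dist(\cdot,\supp\rho)\ge\eta/20 .
\end{equation}
If $q=2$, the left-hand side is exponentially small there, and \eqref{eq:tail} holds with $\delta_\eps:=\eps^d$. In both cases $\delta_\eps=o(\eps^{d-1})$, because $q<2d/(d-2)$.

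\begin{proposition}[structure of almost minimizers]\label{prop:static}
Let $\eps=\eps_n\to0$. Suppose that $\rho_n$ is separated, that $\G_\eps[\rho_n,\phi_n]\le\sum_i\I_\eps(M_i)+o(\eps^{d-1})$, and that for some $\gamma\in\left]0,1\right[$
\begin{equation}\label{eq:micro}
\|\rho_n(\eps\,\cdot)\|_{C^\gamma(\R^d)}+\|\phi_n(\eps\,\cdot)\|_{C^{1,\gamma}(\R^d)}\le C .
\end{equation}
\begin{enumerate}[label=(\roman*)]
\item With $w_n:=\phi_n-\bar\phi_n$,
\[
\G_\eps[\rho_n,\phi_n]\ge\sum_i\I_\eps(M_i)-C\delta_\eps+\frac\eps2\|\nabla w_n\|_{L^2}^2+\frac c\eps\|w_n\|_{L^q}^q .
\]
\item We have $\rho_{n,i}-\rho_+\chi_{B_i}\to0$ and $\zeta_iF(\phi_n)-\sigma\chi_{B_i}\to0$ in $L^1$, and $\G_\eps[\rho_n,\phi_n]\to\sigma\sum_i\cH^{d-1}(\partial B_i)$.
\item Let $(\rho_\infty,\phi_\infty)$ be a locally uniform limit of $(\rho_n,\phi_n)(x_n+\eps\,\cdot)$. Then
\[
\rho_\infty=\varrho(\phi_\infty)\le\rho_+,\qquad\Delta\phi_\infty=W_*'(\phi_\infty).
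\]
If $x_n$ stays away from the centers $X_i$, then $\phi_\infty$ depends on one variable only, and $|\nabla\phi_\infty|^2=2W_*(\phi_\infty)$.
\item For every $\lambda>0$, both $\phi_n$ and $\bar\phi_n$ converge uniformly to $0$ outside $\bigcup_iB(X_i,r_i+\lambda)$, and to $\phi_+$ on the sets $\{\lambda\le|x-X_i|\le r_i-\lambda\}$.
\end{enumerate}
\end{proposition}

\begin{proof}
(i) Let $\varphi_{n,i}:=\zeta_i\bar\phi_n$. By \eqref{eq:tail},
\[
\sum_i\I_\eps(M_i)\le\sum_i\G_\eps[\rho_{n,i},\varphi_{n,i}]\le\G_\eps[\rho_n,\bar\phi_n]+C\delta_\eps .
\]
Now (i) follows from the equation for $\bar\phi_n$ and the inequality $g(v+w)-g(v)-g'(v)w\ge c|w|^q$. We also obtain, for each $i$,
\begin{equation}\label{eq:single}
\G_\eps[\rho_{n,i},\varphi_{n,i}]\le\I_\eps(M_i)+o(\eps^{d-1}).
\end{equation}
By (i), $w_n(\eps\,\cdot)\to0$ in $L^q$. This sequence is bounded in $C^{1,\gamma}$ by \eqref{eq:micro} and elliptic estimates, so it tends to $0$ in $C^1(\R^d)$. In view of \eqref{eq:tail}, it remains to study one pair $(\rho_{n,i},\varphi_{n,i})$. We call it $(\rho_n,\varphi_n)$ and translate so that $X_i=0$.

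(ii) By \eqref{eq:MM} and \eqref{eq:phase}, along a subsequence $\rho_n\to\rho_+\chi_E$ and $F(\varphi_n)\to\sigma\chi_E$ in $L^1$. The set $E$ has volume $|B_i|$ and barycenter $0$. By \eqref{eq:single} and \eqref{eq:upper}, $\Per(E)\le\Per(B_i)$. So $E=B_i$ by the isoperimetric inequality, and the energies converge. Applying \eqref{eq:MM} in a neighborhood of $\partial B_i$, we also see that the energy outside any such neighborhood tends to $0$.

(iii) Modify the rescaled pair in a fixed ball, by replacing the density with a bounded one and adding a compactly supported function to $\varphi_n$. The mass changes by $O(\eps^d)$. By \eqref{eq:Lip} and \eqref{eq:single}, the energy cannot decrease by more than $o(\eps^{d-1})$. Hence $(\rho_\infty,\phi_\infty)$ minimizes $\int\frac12|\nabla\phi|^2+H(\rho,\phi)$ under compactly supported changes. This gives $\rho_\infty=\varrho(\phi_\infty)$ and $\Delta\phi_\infty=W_*'(\phi_\infty)$. Since $\phi_\infty$ is bounded and $W_*'>0$ beyond $\phi_+$, the maximum principle gives $\phi_\infty\le\phi_+$.

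Now suppose $x_n\to x_\infty\ne0$. Fix $y\in\R^d$ and a unit vector $e\perp x_\infty$. Consider the hyperplanes through $x_n+\eps y$ with normals $e+\lambda x_\infty$. For fixed $\lambda\ne0$, the limit hyperplane cuts $B_i$ unevenly, and the larger part changes sides with the sign of $\lambda$. So there are $\lambda_n\to0$ for which the hyperplane bisects the mass of $\rho_n$.

Reflect either half of $(\rho_n,\varphi_n)$ evenly across this hyperplane. The two resulting pairs have mass $M_i$, and their energies add up to twice that of $(\rho_n,\varphi_n)$. So both satisfy \eqref{eq:single}. By the first paragraph, the even reflections of $\phi_\infty$ across $y+e^\perp$ solve $\Delta\phi=W_*'(\phi)$, and hence are $C^1$. This forces $\partial_e\phi_\infty(y)=0$. Since $y$ and $e$ are arbitrary, $\phi_\infty(y)=\omega(y\cdot x_\infty/|x_\infty|)$ for some function $\omega$.

Comparison with $0$ shows that $\phi_\infty$ has energy $O(R^{d-1})$ in $B_R$. So $\omega$ has finite energy on $\R$, and the constant $\frac12\omega'^2-W_*(\omega)$ vanishes.

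(iv) Fix $s\in\left]0,\phi_+\right[$. By the proof of (iii), on the level set $\{\varphi_n=s\}$ and uniformly away from the origin,
\[
\eps\nabla\varphi_n=\pm\sqrt{2W_*(s)}\,\frac x{|x|}+o(1).
\]
Suppose this level set contains points $x_n$ with $|x_n|\to R\notin\{0,r_i\}$. By the implicit function theorem, we can follow the level set above each great circle through $x_n/|x_n|$, and the radius changes by $o(1)$. So every ray from the origin meets the level set at a radius $R+o(1)$. By the $C^{1,\gamma}$ bound, $|\nabla\varphi_n|\ge c/\eps$ on a segment of length $c\eps$ of each ray. The energy near $\partial B_R$ is then bounded below, which contradicts the proof of (ii). Thus each level set accumulates only on $\partial B_i\cup\{0\}$. Together with (ii), this proves (iv).
\end{proof}

\subsection{Persistence of the vacuum}
In the variables $y=x/\eps$ and $\tau=t/(\alpha_0\eps^3)$, the density solves
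\begin{equation}\label{eq:PME}
\partial_\tau u=\Delta u^m-\Div(u\vec B),\qquad\vec B=\nabla_y\phi .
\end{equation}
We use the following interior estimate \cite{KZ18}: a nonnegative weak solution of \eqref{eq:PME} in a parabolic cylinder, with $u$ and $|\vec B|$ bounded, is H\"older continuous in any smaller cylinder, with constants that depend only on $d$, $m$, the cylinders and these bounds.

The next lemma says that a very small density cannot advance against the drift.

\begin{lemma}\label{lem:vacuum}
Let $u\ge0$ be a continuous weak solution of \eqref{eq:PME} on $[0,\tau_1]\times\R^d$, with $\tau_1\le1$, bounded $\vec B$, and $\|u(\tau)\|_{C^\gamma}\le\Lambda$ for all $\tau$. Let
\[
z(\tau,y):=R(\tau)^2-|y-Y(\tau)|^2,
\]
where $R$ and $Y$ are Lipschitz and $1/\Lambda\le R\le\Lambda$. Suppose that $\partial_\tau z+\vec B\cdot\nabla z\le-1/\Lambda$ on $\{z>0\}$, and that $u(0)=0$ on $\{z(0)>0\}$. There is $c_0=c_0(d,m,\gamma,\Lambda)>0$ such that, if $\iint_{\{z>0\}}u\le c_0$, then $u(\tau,Y(\tau))=0$ for all $\tau\in[0,\tau_1]$.
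\end{lemma}

\begin{proof}
For $0\le s\le s_0:=1/(2\Lambda^2)$, let $A(s):=\iint u\,(z-s)_+$ and $S(s):=\sup_{\{z>s\}}u$. Then $-A'(s)=\iint_{\{z>s\}}u$. Testing \eqref{eq:PME} with $(z-s)_+^2$ gives
\[
\sup_\tau\int u\,(z-s)_+^2\,dy+A(s)\le C\iint_{\{z>s\}}u^m\le CS(s)^{m-1}|A'(s)| .
\]
The time slices of $\{z>s\}$ are balls whose radii are bounded below. By H\"older continuity, one of them contains a ball of radius $cS^{1/\gamma}$ on which $u\ge S/2$ and $z-s\ge cS^{1/\gamma}$. Hence $S^{1+(d+2)/\gamma}\le C|A'|$, and so $A\le C|A'|^{1+\lambda}$ for some $\lambda>0$.

If $A(s_0)>0$, integrating this inequality over $[0,s_0]$ bounds $A(0)$ below by a positive constant. That is impossible if $c_0$ is small. So $u=0$ on $\{z>s_0\}$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:persist}}
By \ref{B1}, \ref{B3}, \eqref{eq:upper} and \eqref{eq:phase}, the initial densities converge to $\rho_+\chi_{B(X_i^\init,r_i)}$. So $\rho_\eps^\init$ is separated for small $\eps$, and $X^\eps(0)\to X^\init$. Let $T_\eps$ be the supremum of the times $T$ such that, on $[0,T]$,
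\begin{equation}\label{eq:boot}
\rho_\eps\le L+\rho_++1,\qquad\rho_\eps(t)\text{ is separated with continuous barycenters},\qquad\gap(X^\eps(t))>\eta .
\end{equation}

\textbf{Step 1:} (Regularity.) For $t<T_\eps$, the maximum principle bounds $\phi_\eps$. The function $\eps^2(\beta_0\partial_t-\Delta)\phi_\eps+\phi_\eps$ is then bounded. By \ref{B2} and the heat kernel (the Bessel kernel if $\beta_0=0$), $\phi_\eps(t,\eps\,\cdot)$ is bounded in $C^{1,1/2}$.

Extend the density to negative times by $\rho_\eps^\init$. It solves \eqref{eq:PME} there with the drift $\nabla_yf'(\rho_\eps^\init)$, which is bounded by \ref{B2}. The interior estimate then shows that the density is uniformly H\"older continuous in $(\tau,y)$ up to $\tau=0$. By \eqref{eq:EDI} and \ref{B3}, Proposition \ref{prop:static} applies along every sequence of times $t_n<T_{\eps_n}$. So its conclusions hold uniformly in $t<T_\eps$. In particular, $\rho_\eps\le\rho_++o(1)$.

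\textbf{Step 2:} (The support.) Let $t_k:=k\alpha_0\eps^3$ and $\mathcal O(t):=\{\rho_\eps(t)>0\}\setminus\bigcup_iB(X_i^\eps(t),r_i/2)$. We claim that for small $\eps$, if $\phi_\eps(t_k)\ge\sfb$ on $\mathcal O(t_k)$, then
\begin{equation}\label{eq:induction}
\phi_\eps(t)\ge\frac{1+\tau}2\,\sfb\ \text{ on }\mathcal O(t)\qquad\text{for }t=t_k+\tau\alpha_0\eps^3<T_\eps,\quad0\le\tau\le1 .
\end{equation}
Suppose this fails along a sequence, at points $x_n$ and at $\tau_n\to\tau_\infty$. Since $\alpha_0M_i\dot X_i^\eps=\eps^{-1}\int\rho_i\nabla\phi_\eps$, the centers move by $O(\eps)$ in one time step. So by Proposition \ref{prop:static}-(iv), $|x_n-X_i^\eps|\ge r_i-o(1)$ for all $i$ throughout the step.

Rescale around $(t_k,x_n)$. Along a subsequence, the densities converge locally uniformly in $(\tau,y)$ to some $\rho_\infty$. A bounded solution of $-\Delta\phi+g'(\phi)=\rho_\infty(\tau)$ on $\R^d$ is unique. Hence, by Proposition \ref{prop:static}-(iii), the concentrations converge in $C^1_\loc$, uniformly in $\tau$, to some $\phi_\infty$ with $\rho_\infty=\varrho(\phi_\infty)$. The limit flux $\nabla\rho_\infty^m-\rho_\infty\nabla\phi_\infty$ vanishes, so $\rho_\infty$ and $\phi_\infty$ do not depend on $\tau$. Moreover, $\nabla\phi_\infty$ is Lipschitz and does not vanish on $\{\phi_\infty=\sfb\}$.

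Let $Y$ solve $Y'=\nabla\phi_\infty(Y)$ with $Y(\tau_\infty)=0$. The function $\phi_\infty(Y(\tau))$ is nondecreasing, has positive derivative where it equals $\sfb$, and is at most $(1+\tau_\infty)\sfb/2$ at $\tau_\infty$. So it is at most $\sfb<\sa$ on $[0,\tau_\infty]$, and it is less than $\sfb$ at $\tau=0$.

Take $R(\tau)^2:=R_0^2e^{-\lambda\tau}$ with $\lambda:=2\operatorname{Lip}(\nabla\phi_\infty)+1$. Then $\partial_\tau z+\nabla\phi_\infty\cdot\nabla z\le-R^2$ on $\{z>0\}$. If $R_0$ is small and $n$ is large, the tube $\{z>0,\ 0\le\tau\le\tau_n\}$ lies in $\{\phi_\infty<\sa\}$, where $\rho_\infty=0$. The closure of its initial slice lies in $\{\phi_\infty<\sfb\}$, so the rescaled density vanishes on that slice by hypothesis. For large $n$, Lemma \ref{lem:vacuum} applies with $Y-Y(\tau_n)$ in place of $Y$. It shows that the density vanishes at $(\tau_n,x_n)$, a contradiction.

By \ref{B2}, \eqref{eq:induction} and induction on $k$, we have $\phi_\eps(t)\ge\sfb/2$ on $\mathcal O(t)$ for all $t<T_\eps$. Proposition \ref{prop:static}-(iv) now gives $\supp\rho_i(t)\subset B(X_i^\eps(t),r_i+o(1))$.

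\textbf{Step 3:} (Continuation.) For fixed $\eps$, the argument of Step 1 shows that $\rho_\eps$ is uniformly H\"older continuous on bounded time intervals. Apply Lemma \ref{lem:vacuum} with constant $Y$ and $R^2=e^{-\lambda\tau}$, where $\lambda$ is large. It shows that the support grows by at most $\eps$ during a sufficiently short time, so the masses $M_i$ are conserved during that time. By Steps 1 and 2, the first two conditions in \eqref{eq:boot} hold with room to spare. Hence $T_\eps>0$, and $T_\eps$ can be finite only if the gap reaches $\eta$.\qed

\section{The laws of motion (Proofs of Theorems \ref{thm:alg} and \ref{thm:exp})}\label{sec:motion}
We drop the index $\eps$ from $\rho$ and $\phi$. The symbol $o(1)$ is uniform in $t<T_\eps$.

\subsection{The balance of forces}
Define
\[
\cF_i^\eps:=-\int\Big[\Big(\frac\eps2|\nabla\phi|^2+\frac1\eps g(\phi)\Big)\nabla\zeta_i-\eps(\nabla\phi\cdot\nabla\zeta_i)\nabla\phi\Big]dx .
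\]

\begin{lemma}[friction]\label{lem:friction}
For $t<T_\eps$,
\begin{equation}\label{eq:balance}
\sk_i\big(X_i^\eps(t)-X_i^\eps(0)\big)=\int_0^t\cF_i^\eps+\beta_0\,o(1)\Big(1+\int_0^t\sqrt{\D_\eps}\Big).
\end{equation}
\end{lemma}

\begin{proof}
We have $M_i\dot X_i^\eps=\int\rho_i\vec v$, so $|\dot X_i^\eps|\le C\sqrt{\D_\eps}$. Since $\int\nabla\rho_i^m=0$, the equation for $\phi$ and an integration by parts give
\begin{equation}\label{eq:momentum}
\alpha_0M_i\dot X_i^\eps=\frac1\eps\int\zeta_i\rho\nabla\phi=\cF_i^\eps+\beta_0\eps\int\zeta_i\,\partial_t\phi\,\nabla\phi .
\end{equation}
This proves the lemma if $\beta_0=0$, so let $\beta_0>0$.

Let $\xi_i$ be a fixed smooth radial vector field centered at $X_i^\eps(t)$, supported in $\{\zeta_i=1\}$, with $|\xi_i|\le1$ and $\xi_i=\nu$ on $\partial B_i$. Let $\xi:=\sum_i\xi_i$ and $\psi:=F(\phi)$. By Proposition \ref{prop:static}-(ii),
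\begin{equation}\label{eq:calib}
\frac1{2\eps}\int|\eps\nabla\phi+F'(\phi)\xi|^2\le\G_\eps[\rho,\phi]-\int\psi\Div\xi=o(1).
\end{equation}
Hence
\[
\eps\int\zeta_i\,\partial_t\phi\,\nabla\phi=-\int\partial_t\psi\,\xi_i+o(1)\sqrt{\D_\eps}
=-\frac d{dt}\int\psi\xi_i-\int\psi\,(\dot X_i^\eps\cdot\nabla)\xi_i+o(1)\sqrt{\D_\eps}.
\]
By Proposition \ref{prop:static}-(ii) again, $\int\psi\xi_i=o(1)$ and
\[
\int\psi\nabla\xi_i=\sigma\int_{\partial B_i}\nu\otimes\nu\,d\cH^{d-1}+o(1)=\frac\sigma d\,\cH^{d-1}(\partial B_i)\,\mathrm{Id}+o(1).
\]
Insert this into \eqref{eq:momentum} and integrate in time.
\end{proof}

\subsection{Superlinear destruction (Proof of Theorem \ref{thm:alg})}
Write $\eps^{-\theta}\phi=\bar U+W$ with $\bar U:=\eps^{-\theta}\bar\phi$. If $\beta_0=0$, then $W=0$. If $\beta_0>0$, then Proposition \ref{prop:static}-(i), \eqref{eq:EDI} and $\mathscr E_\eps\le L\delta_\eps$ give
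\begin{equation}\label{eq:small}
\int_0^{T_\eps}\D_\eps\le C\delta_\eps,\qquad\|\nabla W\|_{L^2}^2+\|W\|_{L^q}^q\le C .
\end{equation}
In both cases, \eqref{eq:tail} yields $|\cF_i^\eps|\le C\delta_\eps$.

\textbf{Step 1:} (Identification of the force.) Consider times $t_n<T_{\eps_n}$ such that $X^{\eps_n}(t_n)\to X$. If $\beta_0>0$, suppose also that $\D_\eps(t_n)\le\delta_\eps^{3/2}$. We claim that $\cF_i^\eps(t_n)/\delta_\eps\to\cF_i(X)$.

By Theorem \ref{thm:persist}-(iii) and \eqref{eq:KO}, along a subsequence $\bar U$ converges in $C^1_\loc(\R^d\setminus K_X)$ to a solution $U$ of $\Delta U=U^{q-1}$. Fix a small $\lambda>0$. The function $\bar U$ is a supersolution on all of $\R^d$, and it tends to $+\infty$ uniformly on $\partial B(X_i,r_i-\lambda)$ by Proposition \ref{prop:static}-(iv). By comparison, $U$ dominates the solution of \eqref{eq:large} for the single ball $B(X_i,r_i-\lambda)$. Letting $\lambda\to0^+$, we see that $U$ blows up on $\partial K_X$. So $U=U_X$.

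It remains to show that $W\to0$ in $H^1_\loc\cap L^q_\loc$ when $\beta_0>0$. We have
\[
-\Delta W+g'(\bar U+W)-g'(\bar U)=-\beta_0\eps^{-\theta}\partial_t\phi .
\]
The squared $L^2$ norm of the right-hand side is at most $\beta_0\D_\eps/\delta_\eps$, which tends to $0$. Test with $\chi^2W$, where $\chi$ is a cutoff between $B_R$ and $B_{2R}$. By \eqref{eq:small},
\[
\limsup_{n\to\infty}\int_{B_R}|\nabla W|^2+|W|^q\le\limsup_{n\to\infty}\frac C{R^2}\int_{B_{2R}}W^2\le CR^{d-2-2d/q}.
\]
The exponent is negative, so letting $R\to\infty$ proves the claim.

\textbf{Step 2:} (Passage to the limit.) Let $s=\delta_\eps t<\min\{S,\delta_\eps T_\eps\}$. If $\beta_0>0$, then \eqref{eq:small} gives $\int_0^t\sqrt{\D_\eps}\le C\sqrt S$. It also shows that the values of $s$ with $\D_\eps>\delta_\eps^{3/2}$ have measure at most $C\sqrt{\delta_\eps}$. By \eqref{eq:balance}, $X^\eps$ stays in a compact subset of $\{\gap>0\}$, and Step 1 gives
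\[
\sk_i\big(X_i^\eps(s/\delta_\eps)-X_i^\init\big)=\int_0^s\cF_i\big(X^\eps(s'/\delta_\eps)\big)\,ds'+o(1).
\]
Since $\cF$ is locally Lipschitz, Gronwall's lemma gives the convergence.

\textbf{Step 3:} (The gap closes.) If $|X_i|=\max_j|X_j|$, then $(X_j-X_i)\cdot X_i<0$ for all $j\ne i$. By Proposition \ref{prop:force}, $\cF_i(X)\cdot X_i<0$. So $\max_j|X_j(s)|$ decreases. Suppose the gap were bounded below. Then $X$ would stay in a compact subset of $\{\gap>0\}$, so $s^*=+\infty$. By compactness, $\max_j|X_j|$ would decrease at a uniform rate, which is impossible.

Thus $\gap(X(S))<\eta$ for some $S<s^*$, while $\gap(X(s))>\eta$ for small $s$. The bounds on $\delta_\eps T_\eps$ follow from Step 2.\qed

\subsection{Linear destruction (Proof of Theorem \ref{thm:exp})}
Let $G_\eps$ be the fundamental solution of $1-\eps^2\Delta$. Set $\bar\phi_i:=G_\eps*\rho_i$ and
\[
J_{ij}:=\frac1\eps\int\rho_i\bar\phi_j,\qquad J:=\sum_{i<j}J_{ij},\qquad\bar\cF_i:=\frac1\eps\sum_{j\ne i}\int\rho_i\nabla\bar\phi_j .
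\]
We work on the largest interval $\left[0,T_\eps'\right[\subset\left[0,T_\eps\right[$ on which $\sum_i\sk_i|X_i^\eps|^2$ exceeds its initial value by less than $1$.

\textbf{Step 1:} (The force.) We have $\int\rho_i\nabla\bar\phi_i=0$ and $(1-\eps^2\Delta)(\phi-\bar\phi)=-\beta_0\eps^2\partial_t\phi$. Hence
\[
\alpha_0M_i\dot X_i^\eps=\bar\cF_i+\beta_0\eps\int\partial_t\phi\,\nabla\bar\phi_i .
\]
By Proposition \ref{prop:static}-(i) and the decay of $G_\eps$, we have $\eps\|\nabla\bar\phi_i-\zeta_i\nabla\phi\|_{L^2}^2=o(1)$. Comparing with \eqref{eq:momentum}, we see that \eqref{eq:balance} holds with $\bar\cF_i$ in place of $\cF_i^\eps$, and that $|\bar\cF_i|\le C\sqrt{\D_\eps}$.

Locally uniformly in $x\ne0$, we have $\eps\log G_\eps(x)\to-|x|$ and $\eps\nabla\log G_\eps(x)\to-x/|x|$. By Theorem \ref{thm:persist}-(iii), the measure $G_\eps(x-y)\rho_i(x)\rho_j(y)$, once normalized, concentrates at the closest points of the two balls. Therefore
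\begin{equation}\label{eq:laplace}
\eps\log J_{ij}=-\gap_{ij}(X^\eps)+o(1),\qquad\bar\cF_i=\sum_{j\ne i}\frac{J_{ij}}\eps\Big(\frac{X_j^\eps-X_i^\eps}{|X_j^\eps-X_i^\eps|}+o(1)\Big).
\end{equation}
In particular,
\begin{equation}\label{eq:virial}
\sum_iX_i^\eps\cdot\bar\cF_i\le-c\,\frac J\eps,\qquad\text{and so}\qquad\frac J\eps\le C\sqrt{\D_\eps}.
\end{equation}

\textbf{Step 2:} (Finite length.) By \eqref{eq:laplace}, $J_0:=e^{-C/\eps}\le J\le1$. Let $\beta_0>0$ and $\Theta(t):=\int_0^t\D_\eps$. We have
\[
\G_\eps[\rho,\phi]\ge\G_\eps[\rho,\bar\phi]=\sum_i\G_\eps[\rho_i,\bar\phi_i]-J\ge\sum_i\I_\eps(M_i)-J .
\]
Since $\mathscr E_\eps\le0$, inequality \eqref{eq:EDI} gives $\Theta\le J$. By \eqref{eq:virial},
\[
\frac d{dt}\log(\Theta+J_0)\ge\frac{\D_\eps}{2J}\ge\frac c\eps\sqrt{\D_\eps}.
\]
Hence $\int_0^{T_\eps'}\sqrt{\D_\eps}\le C\eps\log(2/J_0)\le C$. For every $\beta_0\ge0$, identity \eqref{eq:balance} now gives
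\[
Y_i(t):=X_i^\eps(0)+\frac1{\sk_i}\int_0^t\bar\cF_i=X_i^\eps(t)+o(1).
\]
By \eqref{eq:laplace} and \eqref{eq:virial}, $\frac d{dt}\sum_i\sk_i|Y_i|^2\le-cJ/\eps$. So $T_\eps'=T_\eps$, and the new time $s(t):=\int_0^tJ/\eps$ is bounded. Since $J\ge J_0$, the time $T_\eps$ is finite.

\textbf{Step 3:} (The limit.) As functions of $s$, the paths $Y$ are uniformly Lipschitz. Along a subsequence, $s(T_\eps)\to S>0$, the paths converge uniformly to some $X$, and $J_{ij}/J$ converges weakly-$*$ to some $\lambda_{ij}$. Then \eqref{eq:laplace} gives (ii).

At almost every $s$, each $\gap_{ij}(X)$ that attains the minimum has the same derivative as $\gap(X)$. By \eqref{eq:incl},
\[
\frac d{ds}\gap(X)=\sum_{i<j}\lambda_{ij}\frac d{ds}\gap_{ij}(X)=-\sum_i\sk_i\Big|\frac{dX_i}{ds}\Big|^2\le0 .
\]
The original time is $t(s)=\int_0^s\eps/J\,ds'$. By \eqref{eq:laplace}, for every $s\in\left]0,S\right[$,
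\[
\eps\log t(s)\to\max_{[0,s]}\gap(X)=\ell,
\]
and in the same way $\eps\log T_\eps\to\ell$. These limits do not depend on the subsequence, which proves (i).

Finally, while $\{1,2\}$ is the only closest pair, we have $\lambda_{12}=1$. Then $\gap_{12}$ decreases at the rate $1/\sk_1+1/\sk_2$, and every other gap decreases at a rate at most $\max\{1/\sk_1,1/\sk_2\}$. So $\{1,2\}$ remains the only closest pair, and (iii) follows.\qed

\appendix
\section{The limiting force}\label{app:force}
We recall the classical facts about \eqref{eq:large} from \cite{Kel57,Oss57,BM92}. Let $q>2$. Every nonnegative solution of $\Delta U=U^{q-1}$ in an open set $\Omega$ satisfies
\begin{equation}\label{eq:KO}
U\le C\dist(\cdot,\partial\Omega)^{-\theta}.
\end{equation}
The solutions in $\R^d\setminus K_X$ with constant boundary value $A$ increase, as $A\to+\infty$, to a solution of \eqref{eq:large}. Every solution of \eqref{eq:large} satisfies
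\begin{equation}\label{eq:rate}
U\dist(\cdot,K_X)^\theta\to\big(\theta(\theta+1)\big)^{\theta/2}\qquad\text{at }\partial K_X .
\end{equation}
Uniqueness follows from \eqref{eq:KO}, \eqref{eq:rate} and the comparison principle.

\begin{proposition}\label{prop:force}
The map $\cF$ is locally Lipschitz on $\{\gap>0\}$. If $e\in\Sph$ and $(X_j-X_i)\cdot e<0$ for all $j\ne i$, then $\cF_i(X)\cdot e<0$.
\end{proposition}

\begin{proof}
\textbf{Step 1:} (Lipschitz continuity.) For $X'$ near $X$, let $\widetilde U(x):=U_{X'}\big(x+\sum_i\zeta_i(x)(X_i'-X_i)\big)$, with cutoffs $\zeta_i$ as in Section \ref{sec:persist}. The change of variables is a translation near each ball and the identity far away. Hence $|\Delta\widetilde U-\widetilde U^{q-1}|\le C|X-X'|\widetilde U^{q-1}$. For large $C'$, the functions $(1\pm C'|X-X'|)\widetilde U$ are a supersolution and a subsolution. By \eqref{eq:rate} and comparison, $U_X$ lies between them. Interior estimates give the Lipschitz bound.

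\textbf{Step 2:} (Reflection.) Translate so that $X_i=0$, and write $U=U_X$. If $x\in K_X$ and $x\cdot e>0$, then $R_ex\in K_X$. Comparing the solutions with finite boundary values, we get
\[
U(x)\le U(R_ex)\qquad\text{on the connected set }\{x:\ x\cdot e>0,\ R_ex\notin K_X\}.
\]
If $x\cdot e>0$ and $R_ex\in\partial B(X_j,r_j)$ with $j\ne i$, then $x\notin K_X$. So the two sides are not identical, and the inequality is strict by the strong maximum principle.

\textbf{Step 3:} (The force as a Wronskian.) Let $U_j$ be the solution of \eqref{eq:large} for the $j$-th ball alone. Then $h:=U-U_i$ satisfies $0\le h\le\sum_{j\ne i}U_j$, because $\sum_jU_j$ is a supersolution. Write $R=|x|$ and $s=R-r_i$, with $s>0$ small. We have $\Delta h\ge g''(U_i)h$, and $s^2g''(U_i)\to(\theta+1)(\theta+2)>2$ by \eqref{eq:rate}. Comparison with $Cs^2+\lambda s^{-1}$ and $\lambda\to0^+$ gives $h=O(s^2)$. Interior estimates give $\nabla h=O(s)$. Set
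\[
y(R):=-\int_{\Sph}h(R\omega)\,\omega\cdot e\,d\omega,\qquad z(R):=-U_i'(R),\qquad\mathcal W:=R^{d-1}(zy'-z'y).
\]
By Step 2, $y>0$. Integrating the radial equation for $U_i$ shows that $z$ is comparable to $s^{-\theta-1}$.

Expand the integrand of $\cF_i\cdot e$ in powers of $h$. The term of order zero integrates to $0$, and the remainder after the linear term is $O(s^2)$. The linear term is $g'(U_i)h\,\nu\cdot e-U_i'\,\partial_eh$. We use
\[
g'(U_i)=U_i''+\frac{d-1}RU_i',\qquad\int_{\partial B_R}\partial_eh=\int_{\partial B_R}\Big(\partial_Rh+\frac{d-1}Rh\Big)\nu\cdot e,
\]
and find $\cF_i\cdot e=-\mathcal W(R)+O(s^2)$.

\textbf{Step 4:} (The sign.) Let $\mathcal L:=\partial_R^2+\frac{d-1}R\partial_R-\frac{d-1}{R^2}-g''(U_i)$. Then $\mathcal Lz=0$ and
\[
\mathcal Ly=-\int_{\Sph}\mathcal N(h)\,\omega\cdot e\,d\omega,\qquad\mathcal N(h):=g'(U_i+h)-g'(U_i)-g''(U_i)h .
\]
For $0\le h\le Cs^2$ we have $0\le\mathcal N'(h)\le C$. Pairing $\omega$ with $R_e\omega$ and using Step 2, we get $0\le\mathcal Ly\le Cy$. Hence $0\le\mathcal W'\le Czy$.

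Also, $(y/z)'=\mathcal W/(R^{d-1}z^2)$, and $y/z\to0$ as $s\to0^+$. Since $\mathcal W$ is nondecreasing, it follows that $zy\le Cs\,\mathcal W_+$, and so $\mathcal W'\le C\mathcal W_+$. If $\mathcal W(r_i+)\le0$, Gronwall's lemma would give $\mathcal W\le0$, and then $y\le0$. This is false, so $\cF_i\cdot e=-\mathcal W(r_i+)<0$.
\end{proof}

\section{Admissible initial data}\label{app:data}

\begin{lemma}\label{lem:data}
For small $\eps$, each $\I_\eps(M_i)$ is attained by a pair $(\rho_i,\phi_i)$ that is radially decreasing about $X_i^\init$. Let $\rho^\init_\eps:=\sum_i\rho_i$, and let $\phi^\init_\eps$ minimize $\G_\eps[\rho^\init_\eps,\cdot\,]$. Then \ref{B1}--\ref{B3} hold with $\sfb=\sa/2$ and $\mathscr E_\eps\le0$.
\end{lemma}

\begin{proof}
By Schwarz symmetrization, there is a nonnegative, radially decreasing minimizing sequence for $\I_\eps(M_i)$. It is bounded in $L^m\times L^q$, since $H\ge c(u^m+v^q)-Cu$. So a subsequence converges a.e. Mass can be lost only at infinity, where $\phi\le\sa/2$ and $H\ge\sa\rho/2$. If a mass $\mu$ is lost, then Fatou's lemma and \eqref{eq:Lip} give
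\[
\I_\eps(M_i)\ge\I_\eps(M_i)\Big(1-\frac\mu{M_i}\Big)+\frac{\sa\mu}{2\eps}.
\]
By \eqref{eq:upper}, $\mu=0$ for small $\eps$, and the limit is a minimizer.

By \eqref{eq:Lip}, the Lagrange multiplier $\lambda$ of the mass constraint is bounded, and
\[
\rho_i=\varrho(\phi_i+\eps\lambda),\qquad-\eps^2\Delta\phi_i+\phi_i^{q-1}=\rho_i .
\]
Since $q-1>1/(m-1)$, testing with $(\phi_i-C)_+$ bounds $\phi_i$ uniformly in $\eps$. Elliptic estimates then give the bounds in \ref{B2}. The support of $\rho_i$ lies in the ball $\{\phi_i>\sa/2\}$, whose radius is $r_i+o(1)$ by \eqref{eq:phase}. This gives \ref{B1}. By comparison $\phi_\eps^\init\ge\phi_i$, which completes \ref{B2}. Finally, the supports of the $\rho_i$ are disjoint, so
\[
\G_\eps[\rho_\eps^\init,\phi_\eps^\init]\le\G_\eps\big[\rho_\eps^\init,\max_i\phi_i\big]\le\sum_i\G_\eps[\rho_i,\phi_i].\qedhere
\]
\end{proof}

\end{document}
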